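\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\abs}{abs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\q}{\mathfrak{q}}

\title{\bf Degenerating Hermitian metrics and non-meromorphic spectral zeta functions of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a complex projective variety with the metric induced by the Fubini-Study metric. If $V$ is smooth, or is a curve, its heat trace has a complete expansion in powers of $t$ and non-negative integer powers of $\log t$, and its spectral zeta function is meromorphic on $\C$. We show that both properties can fail in every dimension $m\geq 2$. For explicit normal surfaces in $\CP^3$ with one singular point we determine the heat trace up to a term $\mathsf c\,t^{-1+1/a}(\log t)^{-2}$, and we compute the constant $\mathsf c>0$. The result holds both for the Laplace-Beltrami operator and for the Hodge-Kodaira Laplacian of the canonical bundle.
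\end{abstract}

\noindent\textbf{Keywords}: projective surface, Fubini-Study metric, canonical bundle, heat trace, spectral zeta function.\\

\noindent\textbf{Mathematics subject classification}: 58J35, 58J50, 32W05, 32S25.

\tableofcontents

\section*{Introduction}
Let $V\subset\CP^n$ be a projective variety of dimension $m$ and let $h$ be the K\"ahler metric that the Fubini-Study metric induces on $\reg(V)$. The Laplacian of this incomplete metric has discrete spectrum and satisfies $\Tr(e^{-t\Delta})\leq Ct^{-m}$ for small $t$. This is due to Nagase \cite{Na} and Pati \cite{Pa} for isolated singularities in dimensions two and three, and to Li and Tian \cite{LT} in general. Bei \cite{Be} proved the same bound for the Hodge-Kodaira Laplacian of the canonical bundle. Heat invariants and regularized determinants require more than a bound. They are defined through an expansion
\begin{equation}\label{classical}
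\Tr(e^{-t\Delta})\sim\sum_{\alpha,k}c_{\alpha,k}\,t^{\alpha}(\log t)^k,\qquad t\to0,
\end{equation}
where $\alpha\in\C$, $k\geq0$ is an integer, and for each $N$ only finitely many terms have $\operatorname{Re}\alpha\leq N$. Such an expansion gives the meromorphic continuation of $\zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}$ to $\C$.

Expansions of this form are known for conical, edge and iterated edge metrics, see \cite{Ch}, \cite{BS} and \cite{HLV}. Br\"uning and Lesch \cite{BL} established \eqref{classical} for all projective curves, and Grieser \cite{Gr} obtained the first terms for real analytic surfaces with isolated singularities. In complex dimension at least two the induced metric is in general not of conical or edge type. To our knowledge it has remained open whether \eqref{classical} holds for all projective varieties, even for normal surfaces. The purpose of this paper is to show that it does not.

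Fix an integer $a\geq10$. Let $V\subset\CP^3$ be the closure of the affine surface
\begin{equation}\label{V}
xy(z^a-x-y)=z^{3a+1}+c_1x^{3a+1}+c_2y^{3a+1},
\end{equation}
with $(c_1,c_2)\in\C^2$ generic. It is normal and the origin is its only singular point. We normalize the Fubini-Study metric so that it is Euclidean at the origin. We write $\Delta^0$ for the Friedrichs extension of the Laplace-Beltrami operator of $(\reg(V),h)$, and $\Delta^K=2\,\db_{\max}^{\,*}\db_{\max}$ for the Laplacian on $(2,0)$-forms.

\begin{teo}\label{A}
Let $\Delta$ be $\Delta^0$ or $\Delta^K$. There are real constants $A_0$, $A_1$, $B$ such that, as $t\to0$,
\begin{equation}\label{main}
\Tr(e^{-t\Delta})=\frac{A_0}{t^2}+\frac{A_1}{t}+B\,t^{-1+\frac{2}{2a+1}}+\mathsf c\,\frac{t^{-1+\frac1a}}{(\log t)^2}+O\Big(\frac{t^{-1+\frac1a}}{|\log t|^3}\Big),
\end{equation}
where
$$\mathsf c=\frac{a\sqrt\pi\,(2+2^{-1/a})\,\Gamma(\frac1a)^2}{2\,\Gamma(\frac12+\frac1a)}>0 .$$
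\end{teo}

\begin{teo}\label{B}
For every $m\geq2$ there is a normal projective variety of dimension $m$ whose Laplace-Beltrami operator admits no expansion \eqref{classical}. Its zeta function has no meromorphic continuation to any neighborhood of $s=m-1-\frac1a$.
\end{teo}

By \cite{BL} the restriction $m\geq2$ is sharp. The source of the logarithm is geometric. Near the origin a slice $z=\mathrm{const}$ of $V$ looks like a triangle of complex lines of size $|z|^a$, whose vertices have been replaced by necks of size $|z|^{a+1/2}$. A neck conducts heat at a rate proportional to $1/\log(1/|z|)$. The necks taken one at a time produce the third term of \eqref{main}. When $\sqrt t$ is comparable with $|z|^a$ the necks interact in pairs, and this produces the fourth.

Our method comes from \cite{Be}. The idea of that paper is to regard the singular metric as a degenerate metric on a smooth manifold. The Hilbert space of canonical forms does not depend on the metric, and the energy depends on it monotonically, so spectra can be compared without any control of curvature. We apply this idea to localized heat traces, with comparison metrics that depend on $t$. Inverse logarithms are known in related settings. They govern the small eigenvalues of degenerating curves and K\"ahler manifolds, see Dai and Yoshikawa \cite{DY} and Cao \cite{Ca}. Kirsten, Loya and Park \cite{KLP} found them, together with non-meromorphic zeta functions, for certain non-Friedrichs extensions on cones. In Th.~\ref{A} they are caused by the singularity itself and not by a choice of boundary condition.

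The paper has five sections. The first fixes notation and states the known results that we use. The second contains the comparison results for localized heat traces. In the third we study the geometry of $V$ and the heat trace of its slices. Th.~\ref{A} is proved in the fourth section. The fifth contains Th.~\ref{B} and the consequences for the other Hodge-Kodaira Laplacians.

\section{Background material}
Let $(M,g)$ be a K\"ahler manifold of complex dimension $m$. We use two closed quadratic forms. The first is $\q^0(f)=\|df\|^2$, defined on the closure of $C^\infty_c(M)$. The second is $\q^K(f)=2\|\db f\|^2$, defined on all $L^2$ forms of bidegree $(m,0)$ whose distributional $\db$ is in $L^2$. The associated operators are $\Delta^0$ and $\Delta^K$. A statement without superscript refers to both. In subscripts and integrals we write $V$ for $\reg(V)$.

For an open set $U$, let $\Delta_U$ be the operator obtained by restricting $\q$ to sections with compact support in $U$ and taking the closure. If $U\subset V$, it may contain the singular point. We extend $e^{-t\Delta_U}$ by zero outside $U$. By the min-max theorem $\Tr(e^{-t\Delta_U})\leq\Tr(e^{-t\Delta})$. We denote by $k_M(t,\xi)$ the heat kernel on the diagonal and by $\|\cdot\|_1$ the trace norm. For a measurable set $D$ we put
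$$\Theta(M,D,t)=\int_Dk_M(t,\cdot)\dvol=\Tr(1_De^{-t\Delta}1_D),$$
and we define $\Theta(U,D,t)$ in the same way with $\Delta_U$. The letters $C$ and $c$ denote positive constants that may depend on $V$, but not on the time, on the parameter $\e$ below, or on the points and sets considered.

\begin{prop}\label{key}
Let $g_0$, $g_1$ be Hermitian metrics with $g_1\leq b\,g_0$. They define the same Hilbert space $L^2\Omega^{m,0}$, and $\q^K_{g_0}\leq b\,\q^K_{g_1}$. If $m=1$ then $\q^0$ does not depend on the metric.
\end{prop}
\begin{proof}
See \cite[Prop.~3.3]{Be}. The density $|f|^2\dvol$ is a constant multiple of $f\wedge\bar f$, and $|\alpha\wedge f|=|\alpha||f|$ for a $(0,1)$-form $\alpha$. For the last statement apply the first one to $\partial f$, with $f$ real.
\end{proof}

\begin{prop}\label{bounds}
The following estimates hold.
\begin{enumerate}
\item On an irreducible projective variety of dimension $m$, $\Tr(e^{-t\Delta^K})\leq Ct^{-m}$ for $t\leq1$.
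\item On such a variety $k^0(t,\xi)\leq C_mt^{-m}$ for $t\leq1$, where $C_m$ depends only on $m$.
\item Let $Y\subset\C^2$ be a smooth algebraic curve of degree at most three. With absolute constants we have $\vol(Y\cap B(p,R))\leq3\pi R^2$ and $\|f\|_{L^8(Y)}\leq C\|f\|_{H^1(Y)}$. If $D,U\subset Y\cap B(p,R)$ and $t\leq R^2$, then
$$\|1_De^{-t\Delta^0}\|_1+\Tr(e^{-t\Delta^0_U})\leq CR^2/t.$$
\end{enumerate}
\end{prop}
\begin{proof}
The first point is \cite[Th.~5.1]{Be}. The second follows from the comparison with the heat kernel of $\CP^m$ in \cite{LT}. In the third, the area bound is the classical one for algebraic curves. Since $Y$ is minimal, $\|f\|_{L^2}\leq C\|df\|_{L^1}$ by \cite{MS}. This gives the $L^8$ estimate and the Nash inequality, and hence the bound $Ct^{-1}e^{-|\xi-\xi'|^2/5t}$ for the heat kernel, see \cite{Da}. The Dirichlet kernel is smaller. Finally put $v=e^{|\cdot-p|/R}$. By the Gaussian and area bounds, $1_De^{-t\Delta^0/2}v$ and $v^{-1}e^{-t\Delta^0/2}$ have squared Hilbert-Schmidt norm at most $CR^2/t$.
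\end{proof}

\begin{defi}
We say that $M$ is regular at scale $r$ at $\xi$ if there is a holomorphic embedding $\phi$ of the unit ball of $\C^m$ into $M$, with $\phi(0)=\xi$, such that $r^{-2}\phi^*g$ is bounded below and bounded in every $C^k$. The bounds are understood to be uniform in the family under consideration.
\end{defi}

Put $u_M=\scal/6$ for $\Delta^0$ and $u_M=-\scal/3$ for $\Delta^K=\nabla^*\nabla+\scal/2$. Define
$$E_M(t,\xi)=k_M(t,\xi)-(4\pi t)^{-m}\big(1+t\,u_M(\xi)\big).$$

\begin{prop}\label{local}
If $M$ is regular at scale $r$ at $\xi$, then $|u_M(\xi)|\leq Cr^{-2}$, and $|E_M(t,\xi)|\leq Ct^{2-m}r^{-4}$ for $t\leq r^2$.
\end{prop}
\begin{proof}
By scaling let $r=1$. Extend the operator from half of the chart to a Laplace type operator on a torus, with uniform bounds. By finite propagation speed and interior elliptic estimates the two heat kernels at $\xi$ differ by $O(t^\infty)$, see \cite{CGT}. On the torus the statement is the usual heat kernel expansion, see \cite{BGV}.
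\end{proof}

We shall also need the $L^2$ estimate of Demailly \cite{De}.

\begin{prop}\label{dem}
Let $(M,\omega)$ be a K\"ahler manifold which also carries some complete K\"ahler metric. Let $\varphi$ be plurisubharmonic with $i\partial\db\varphi\geq b\,\omega$, where $b$ is positive and continuous. For every $\db$-closed $(m,1)$-form $\beta$ with $\int b^{-1}|\beta|^2e^{-\varphi}<\infty$ there is an $(m,0)$-form $v$ with $\db v=\beta$ and $\int|v|^2e^{-\varphi}\leq C\int b^{-1}|\beta|^2e^{-\varphi}$.
\end{prop}

\section{Some comparison results}
We begin with two operator inequalities.

\begin{prop}\label{abstract}
Let $T_0$, $T_1$ be self-adjoint operators with spectrum in $[0,1]$.
\begin{enumerate}
\item If $f\in C^2([0,1])$ then $\|f(T_0)-f(T_1)\|\leq C\|f\|_{C^2}\|T_0-T_1\|$.
\item If $\chi$ is an orthogonal projection and $\chi T_0$, $\chi T_1$ are trace class, then
$$|\Tr(\chi T_0^2\chi)-\Tr(\chi T_1^2\chi)|\leq\|(T_0-T_1)\chi\|\,\big(\|\chi T_0\|_1+\|\chi T_1\|_1\big).$$
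\end{enumerate}
\end{prop}
\begin{proof}
Extend $f$ to a function supported in $[-1,2]$ with comparable $C^2$ norm. The first point follows from Fourier inversion, since $\|e^{isT_0}-e^{isT_1}\|\leq|s|\|T_0-T_1\|$ and $\int|s\hat f(s)|ds\leq C\|f\|_{H^2}$. For the second write $T_0^2-T_1^2=T_0(T_0-T_1)+(T_0-T_1)T_1$.
\end{proof}

\begin{prop}\label{locality}
Let $M$ be a complete K\"ahler manifold or the surface $V$. Let $U$ be open and relatively compact, and let $D\subset U$ have distance at least $d$ from the complement of $U$. Then
$$|\Theta(M,D,t)-\Theta(U,D,t)|\leq2e^{-d^2/2t}\big(\|1_De^{-t\Delta/2}\|_1+\Tr(e^{-t\Delta_U/2})\big).$$
\end{prop}
\begin{proof}
Bounded real Lipschitz functions preserve the form domain. Their commutators with the exterior derivative and with $\sqrt2\,\db$ are bounded by the Lipschitz constant. Hence the Davies-Gaffney estimate holds and $\cos(s\sqrt\Delta)$ has unit propagation speed, see \cite{Si}. A wave starting in $D$ has compact support in $U$ for $|s|<d$, so it also solves the wave equation of $\Delta_U$. Thus $\cos(s\sqrt\Delta)1_D=\cos(s\sqrt{\Delta_U})1_D$ for $|s|<d$. Integrating against $(2\pi t)^{-1/2}e^{-s^2/2t}$ we get $\|(e^{-t\Delta/2}-e^{-t\Delta_U/2})1_D\|\leq2e^{-d^2/2t}$. Now apply Prop.~\ref{abstract}.
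\end{proof}

The next proposition is a localized form of the eigenvalue comparison \cite[Th.~4.2]{Be}. No derivative of the metrics enters it.

\begin{prop}\label{metric}
Let $g_0$, $g_1$ be K\"ahler metrics on a manifold $U$ with $e^{-\sigma}g_0\leq g_1\leq e^\sigma g_0$, where $\sigma$ is small. Let $\Delta_0$, $\Delta_1$ be the corresponding operators $\Delta_U$. Then for every measurable $D\subset U$
$$|\Theta((U,g_0),D,t)-\Theta((U,g_1),D,t)|\leq C\sigma\Tr(e^{-t\Delta_0/4}).$$
\end{prop}
\begin{proof}
Put $R_j=(1+t\Delta_j)^{-1}$. For the canonical bundle, Prop.~\ref{key} shows that $R_0$ and $R_1$ act on the same Hilbert space and that $e^{-\sigma}R_0\leq R_1\leq e^\sigma R_0$. Hence $\|R_0-R_1\|\leq C\sigma$.

For functions put $\varpi=\dvol_{g_1}/\dvol_{g_0}=1+O(\sigma)$. The unitary map $f\mapsto\varpi^{1/2}f$ carries $R_1$ to $\varpi^{1/2}T^{-1}\varpi^{1/2}$, where $T$ is the operator on $L^2(g_0)$ of the form $\|f\|^2_{g_1}+t\q_{g_1}(f)$. This form is within a factor $1+O(\sigma)$ of the form of $1+t\Delta_0$. So again the resolvents differ by $O(\sigma)$.

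In both cases $e^{-t\Delta_j/2}=f(R_j)$ with $f(\nu)=e^{(1-1/\nu)/2}$, and the min-max theorem gives $\Tr(e^{-t\Delta_1/2})\leq\Tr(e^{-t\Delta_0/4})$. The two parts of Prop.~\ref{abstract} complete the proof.
\end{proof}

\section{The surface and its slices}
\subsection{Geometry near the singular point}
We write points of $\C^3$ as $\xi=(p,z)$ with $p=(x,y)$. Put
$$F=xy(z^a-x-y)-z^{3a+1},\qquad S=\{F=0\},\qquad S_z=\{p:(p,z)\in S\}.$$
Let $l_1=x$, $l_2=y$, $l_3=1-x-y$, let $P=l_1l_2l_3$, and let $C_\e=\{P=\e\}\subset\C^2$. Then $F(z^ap,z)=z^{3a}(P(p)-z)$. Hence
$$S_z=z^aC_z\quad\text{for }z\neq0,$$
and $S$ is smooth away from the origin. The indices $i,j,k$ will always be a permutation of $1,2,3$. The lines $\Lambda_j=\{l_j=0\}$ form a triangle with vertices $q_i=\Lambda_j\cap\Lambda_k$. The two vertices on $\Lambda_j$ are at distance $d_j$, where $d_1=d_2=1$ and $d_3=\sqrt2$. The map $p\mapsto(P(p)^ap,P(p))$ from $\C^2$ to $S$ is birational, and the pulled back metric degenerates along this triangle.

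\begin{prop}\label{model}
For generic $(c_1,c_2)$ the surface \eqref{V} is irreducible and normal, with the origin as its only singular point. Near that point $(V,h)$ is holomorphically isometric to $S$ with the restriction of a smooth K\"ahler metric $H=H_{\rm eucl}+O(|\xi|^2)$ on a neighborhood of $0\in\C^3$.
\end{prop}
\begin{proof}
The linear system spanned by $F$, $x^{3a+1}$ and $y^{3a+1}$ has the origin as its only base point in $\CP^3$. By Bertini's theorem $V$ is smooth elsewhere, and so it is normal and irreducible.

Let $\mathfrak j\subset\mathfrak m^2$ be the Jacobian ideal of $F$ at $0$ and put $v=z^a$. From $F_x=y(v-2x-y)$ and $F_y=x(v-x-2y)$ we get $x^2y\equiv xy^2\equiv xyv/3$ modulo $\mathfrak j$. Multiplying $zF_z=avxy-(3a+1)zv^3$ by $xy$ gives $xyv^3\in\mathfrak j$. Multiplying it by $v^2$ then gives $v^6\in\mathfrak j$. As quadrics in $(x,y,v)$, the forms $F_x$ and $F_y$ remain coprime modulo $v$. So every cubic form in $(x,y,v)$ is a multiple of $v$ modulo $(F_x,F_y)$, and therefore $(x,y)^8\subset\mathfrak j$.

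It follows that $c_1x^{3a+1}+c_2y^{3a+1}\in\mathfrak m\,\mathfrak j^2$. Tougeron's implicit function theorem \cite[Ch.~III]{To} says that for $G\in\mathfrak m\,\mathfrak j^2$ there is a germ $\Psi\equiv\mathrm{id}$ modulo $\mathfrak m\,\mathfrak j$ with $F\circ\Psi=F+G$. Since $\Psi=\mathrm{id}+O(|\xi|^3)$, the statement follows.
\end{proof}

From now on we identify a neighborhood of the singular point of $V$ with $W=S\cap\{|p|<\rho_0,\,|z|<\rho_0\}$, where $\rho_0$ is small. Put $r(p,z)=\min_i|p-z^aq_i|$.

\begin{prop}\label{regular}
For $|z|<\rho_0$ we have $r\geq c|z|^{a+1/2}$ on $S_z$, and $S_z$ is regular at scale $r$ at each of its smooth points. The same holds for $W\setminus\{0\}$. The charts move points of the ambient space by $O(r)$. On $W$ the volume is comparable with the product of the area of $S_z$ and the area $dA(z)$.
\end{prop}
\begin{proof}
At a given point order the functions $x$, $y$, $z^a-x-y$ as $X_1,X_2,X_3$, so that their values satisfy $|X_1^0|\leq|X_2^0|\leq|X_3^0|$. Their sum is $z^a$ and their product is $z^{3a+1}$. Put $b=|X_2^0|$, which is comparable with $r$. The inequality $|z^0|^{3a+1}\leq b^2(|z^0|^a+2b)$ gives the lower bound. Also $|X_1^0|^3\leq27|z^0||X_3^0|^3$, so $|X_1^0|\leq|X_3^0|/2$.

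Now $X_1$ and $X_3$ are the roots of $T^2-(z^a-X_2)T+z^{3a+1}/X_2$. Let $X_2$ and $z$ vary by at most $cb$, keeping $z$ fixed in the case of a slice. On $W$ we have $(|z^0|+b)^{3a}\leq Cb|X_3^0|$. This follows from $|z^0|^{3a+1}\leq b^2|X_3^0|$ if $b\leq|z^0|$, and from $b\leq|X_3^0|$ otherwise. Thus the two coefficients vary by $O(cb)$ and $O(cb|X_3^0|)$. For small $c$, Rouch\'e's theorem gives exactly one root with $|T-X_1^0|<b/4$. So $X_1$ is a holomorphic function of $(X_2,z)$ with oscillation at most $b$. The Cauchy estimates give the regularity. The last statement holds because $z$ is one of the coordinates of these charts.
\end{proof}

By the area bound and a dyadic decomposition, for $z\neq0$,
\begin{equation}\label{dyadic}
\int_{S_z\cap\{r\geq s\}}r^{-4}\leq\frac{C}{s^2+|z|^{2a+1}},\qquad\int_{S_z\cap\{r\leq s\}}r^{-2}\leq C\log\Big(1+\frac{s^2}{|z|^{2a+1}}\Big).
\end{equation}
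In particular $u_V$ is integrable. We also need a version of the trace bound of \cite{Be} for small sets.

\begin{prop}\label{weyl}
Let $U\subset W$ be open, let $t\leq1$, and let $U^t$ be the set of points of $S$ at Euclidean distance less than $\sqrt t$ from $U$. Then $\Tr(e^{-t\Delta_U/2})\leq Ct^{-2}\vol(U^t)$.
\end{prop}
\begin{proof}
For functions this follows from Prop.~\ref{bounds}. For the canonical bundle, Prop.~\ref{key} allows us to use the Euclidean metric. The manifold $S\setminus\{0\}$ and its intersections with balls carry complete K\"ahler metrics, so Prop.~\ref{dem} applies to them. Let $B$ and $3B$ be the intersections of $S\setminus\{0\}$ with concentric balls of radii $s$ and $3s$. Let $\Pi$ be the orthogonal projection onto the holomorphic $L^2$ forms of bidegree $(2,0)$ on $3B$. We claim that
\begin{equation}\label{berg}
\|f-\Pi f\|^2_{3B}\leq Cs^2\|\db f\|^2_{3B},\qquad\|1_B\Pi\|^2_{HS}\leq C.
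\end{equation}
Translate and dilate $S$ so that the center is $0$ and $s=1$. The first inequality is Prop.~\ref{dem} with weight $|\xi|^2$.

For the second, let $\mathcal H$ be the space of holomorphic $2$-forms on the regular part of the rescaled surface with $\int|f|^2(1+|\xi|^2)^{-3}<\infty$. By Prop.~\ref{key} and the removability of divisors for $L^2$ holomorphic sections, $\mathcal H$ is the space of sections of $K\otimes\mathcal O(3)$ on a resolution of the projective closure. Its dimension is therefore finite and independent of the center and of $s$. Let $\xi_0\in B$ and let $f$ be holomorphic on $3B$ with norm one. Take a cutoff $\psi$ equal to one for $|\xi|\leq2$ and supported in $|\xi|<3$. Solve $\db v=\db\psi\wedge f$ with the weight $4\log|\xi-\xi_0|+\log(1+|\xi|^2)$. Then $v(\xi_0)=0$, and $\psi f-v$ lies in $\mathcal H$ with norm at most $C$. By the extremal property of reproducing kernels, the Bergman density of $3B$ is bounded on $B$ by $C$ times that of $\mathcal H$. Its integral over $B$, which is $\|1_B\Pi\|_{HS}^2$, is thus at most $C\dim\mathcal H$.

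Let now $\lambda\geq1/t$ and $s=c\lambda^{-1/2}$. Cover $U$ by the balls $B_\nu$ of radius $s$ centered at a maximal $s$-separated subset of $U$. The $3B_\nu$ have bounded overlap. By Lelong's lower bound for the volume, there are at most $Cs^{-4}\vol(U^t)$ of them. For small $c$, the first inequality in \eqref{berg} gives $\|f\|^2\leq4\sum_\nu\|\Pi_\nu f\|^2_{B_\nu}$ for every eigenform $f$ of $\Delta_U$ with eigenvalue at most $\lambda$. We sum over an orthonormal system of such eigenforms and use the second inequality. This shows that there are at most $C\lambda^2\vol(U^t)$ of them, and the statement follows.
\end{proof}

\subsection{The heat trace of a degenerating cubic}
In this subsection $\Delta=\Delta^0$ and time is denoted by $\tau$. The parameter $\e\neq0$ is small, and
$$L=\log(1/|\e|),\qquad\delta=|\e|^{1/4},\qquad\eta=1/48.$$
Let $Y$ be either the cubic $C_\e$, with vertices $q_1,q_2,q_3$, or a hyperbola $N_{i,\e}=\{l_jl_k=\e\}$, with the single vertex $q_i$. Let $\varrho$ be the distance to the vertices of $Y$. Then $\varrho\geq c|\e|^{1/2}$ on $Y$, and $Y$ is regular at scale $\varrho$. This is clear for the hyperbola and is Prop.~\ref{regular} for the cubic. So \eqref{dyadic} holds on $Y$, with $\varrho$ and $|\e|$ in place of $r$ and $|z|^{2a+1}$. Define
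$$G(Y,\tau)=\int_YE_Y(\tau,\cdot)\dvol,\qquad J_\e(\tau)=G(C_\e,\tau)-\sum_{i=1}^3G(N_{i,\e},\tau).$$
The quantity $G$ is unchanged if $Y$ is dilated by $\lambda$ and $\tau$ is multiplied by $|\lambda|^2$. Using Prop.~\ref{local} where $\varrho\geq\sqrt\tau$ and Prop.~\ref{bounds} elsewhere, we get
\begin{equation}\label{Gbound}
\int_{\varrho\geq s}|E_Y|\leq C\tau/s^2\quad(s^2\geq\tau),\qquad|G(Y,\tau)|\leq C\log(1+\tau/|\e|).
\end{equation}

\begin{prop}\label{short}
If $\tau\leq|\e|^\eta$ then $|J_\e(\tau)|\leq CL\tau^{1/5}$.
\end{prop}
\begin{proof}
Let $s=\tau^{2/5}$. The map $(l_j,l_k)\mapsto(l_j,l_kl_i)$ is biholomorphic near $q_i$, is tangent to the identity there, and carries $C_\e$ to $N_{i,\e}$. On $B(q_i,4s)$ it changes the metric by a factor $1+O(s)$, and it changes $u$ by $O(s\varrho^{-2})$. Apply Prop.~\ref{locality} and Prop.~\ref{metric} to $D=C_\e\cap B(q_i,s)$, to $U=C_\e\cap B(q_i,4s)$, and to their images. The integrals of $E$ over $D$ and over its image differ by at most $C(s+e^{-s^2/2\tau})s^2/\tau+CsL$. The remaining parts of the four curves contribute $O(\tau/s^2)$ by \eqref{Gbound}.
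\end{proof}

For larger times we replace each neck by a perturbation of rank one. The model below is a variant of the planar point interactions of \cite{AGHH}, and the comparison of resolvents on different spaces is in the spirit of \cite{Po}.

Let $\Lambda$ be the \emph{disjoint} union of the lines $\Lambda_j$ through the vertices of $Y$. On $\Lambda_j$ the function $l_k$ is a coordinate centered at $q_i$, and $|p-q_i|=d_j|l_k|$. Let $m_{ij}(v)$ be the mean of $v$ on the circle $\{|l_k|=\delta\}\subset\Lambda_j$. Put $b_i=m_{ij}-m_{ik}$ for $(i,j,k)$ in cyclic order. Let $A_Y$ be the operator on $L^2(\Lambda)$ of the closed form
$$\|dv\|^2+\frac{4\pi}{L}\sum_i|b_i(v)|^2,\qquad v\in H^1(\Lambda),$$
where the sum runs over the vertices of $Y$.

Let $\Lambda(s)$ be $\Lambda$ with the discs $\{|l_k|\leq s\}$ around the vertices removed. Over $\Lambda(\delta/2)$ the curve $Y$ is a graph. Indeed, move a point of $\Lambda_j$ so that $l_j$ becomes $e$ and $l_i$, $l_k$ both decrease by $e/2$. The equation of $Y$ becomes $e(l_i-e/2)(l_k-e/2)=\e$ for the cubic and $e(l_k-e/2)=\e$ for the hyperbola. By Rouch\'e's theorem it has one small solution, which is holomorphic and $O(|\e|/\varrho)$. We obtain a holomorphic embedding $\iota:\Lambda(\delta)\to Y$ that moves points by $O(\delta^3)$ and is isometric up to a factor $1+O(\delta^2)$.

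Put $\Omega=\Lambda(3\delta)$. The set $Y\setminus\iota(\Omega)$ lies within distance $C\delta$ of the vertices. We identify $L^2(\Omega)$ and $L^2(\iota(\Omega))$ unitarily, by means of the Jacobian. Then $L^2(\Lambda)$ and $L^2(Y)$ are subspaces of
$$\mathcal L=L^2(\Omega)\oplus L^2(\Lambda\setminus\Omega)\oplus L^2(Y\setminus\iota(\Omega)).$$
We extend resolvents and heat operators by zero to $\mathcal L$.

\begin{prop}\label{resolvent}
On $\mathcal L$ we have $\|(1+\Delta_Y)^{-1}-(1+A_Y)^{-1}\|\leq C\delta^{1/2}$.
\end{prop}
\begin{proof}
Both resolvents are uniformly bounded from $L^2$ to $L^8$, and the sets $\Lambda\setminus\Omega$ and $Y\setminus\iota(\Omega)$ have area $O(\delta^2)$. By H\"older's inequality and self-adjointness, it is enough to compare the compressions to $L^2(\Omega)$.

Let $f\in L^2(\Omega)$ be real with norm one. Put $v=(1+A_Y)^{-1}f$ and $\beta_i=2b_i(v)/L$, so that $|\beta_i|\leq C$. Let $(i,j,k)$ be in cyclic order. Consider the functions
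$$v-\beta_i\log\max(|l_k|,\delta)\ \text{ on }\Lambda_j,\qquad v+\beta_i\log\max(|l_j|,\delta)\ \text{ on }\Lambda_k,$$
on fixed discs around $q_i$. They are bounded in $L^2$, and their Laplacian is $f-v$. Hence their gradients are bounded in $L^8$ on smaller discs. By Morrey's inequality they oscillate by $O(\delta^{1/2})$ on the discs of coordinate radius $3\delta$.

On $Y$, near $q_i$, consider the harmonic function
$$n_i=m_{ij}(v)+\beta_i\log\frac{|l_k|}{\delta}=m_{ik}(v)-\beta_i\log\frac{|l_j|}{\delta}-\beta_i\log|l_i|.$$
The last term is absent for the hyperbola. The two expressions agree because $\beta_i\log(\delta^2/|\e|)=b_i(v)$. We have $|n_i|\leq CL$. Transport $v$ to $Y$ by $\iota$. On the annuli $\Lambda(2\delta)\setminus\Lambda(3\delta)$ the difference $e=v-n_i$ then satisfies $|e|\leq C\delta^{1/2}$ and $\|de\|_{L^8}\leq C$.

Choose a cutoff $\varphi$ on $Y$ that is one on $\iota(\Omega)$, vanishes outside $\iota(\Lambda(2\delta))$, and has $|d\varphi|\leq C/\delta$. Put $\tilde v=\varphi v+(1-\varphi)n_i$ near $q_i$, and $\tilde v=v$ elsewhere. For real $\psi\in C_c^\infty(Y)$,
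$$\int_Y\langle d\tilde v,d\psi\rangle=\int_Y\langle dv,d(\varphi\psi)\rangle+\sum_i\int_Y\langle dn_i,d((1-\varphi)\psi)\rangle+\int_Y\big(e\langle d\varphi,d\psi\rangle-\psi\langle d\varphi,de\rangle\big).$$
By Prop.~\ref{key} the first term can be computed on $\Lambda$, where it equals $\int_\Lambda(f-v)\varphi\psi$. The second term vanishes. The third is at most $C\delta^{1/2}\|\psi\|_{H^1}$, since $\|d\varphi\|_{L^2}\leq C$ and $\|d\varphi\|_{L^{4/3}}\leq C\delta^{1/2}$. Moreover $\|(1-\varphi)n_i\|_{L^2}\leq C\delta L$. Therefore $(1+\Delta_Y)\tilde v-f$ has norm $O(\delta^{1/2})$ in the dual of $H^1(Y)$. So $\|\tilde v-(1+\Delta_Y)^{-1}f\|\leq C\delta^{1/2}$, and $\tilde v=v$ on $\iota(\Omega)$.
\end{proof}

Let $\gamma$ be the contour made of the arc $|\mu|=1/\tau$, $|\arg\mu|\leq3\pi/4$, and of the two rays that continue it to infinity, oriented upwards. The operator $T(\mu)=(A_Y+\mu)^{-1}-(\Delta_\Lambda+\mu)^{-1}$ has rank at most three. Hence $\|T(\mu)\|_1\leq C/|\mu|$ on $\gamma$, and
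\begin{equation}\label{contour}
e^{-\tau A_Y}-e^{-\tau\Delta_\Lambda}=\frac1{2\pi i}\int_\gamma e^{\tau\mu}T(\mu)\,d\mu
\end{equation}
has trace norm at most $C$.

\begin{prop}\label{reltrace}
Let $n$ be the number of vertices of $Y$. If $|\e|^\eta\leq\tau\leq|\e|^{-\eta}$ then
$$G(Y,\tau)=\frac n3+\Tr(e^{-\tau A_Y}-e^{-\tau\Delta_\Lambda})+O(|\e|^{\eta/2}).$$
\end{prop}
\begin{proof}
Let $R=|\e|^{-\eta}$. Let $\chi$ be the projection of $\mathcal L$ that removes $\Omega\setminus B(0,R)$, and let $D\subset Y$ be the part of $Y$ that it retains. The function $e^{\tau(1-1/\nu)/2}$ has $C^2$ norm $O(\tau^2+\tau^{-2})$ on $[0,1]$. By Prop.~\ref{bounds} and \eqref{contour}, the trace norms of $\chi e^{-\tau\Delta_Y/2}$ and $\chi e^{-\tau A_Y/2}$ are $O(R^2/\tau)$. So Prop.~\ref{abstract} and Prop.~\ref{resolvent} give
$$|\Theta(Y,D,\tau)-\Tr(\chi e^{-\tau A_Y}\chi)|\leq C|\e|^{1/8-5\eta}=C|\e|^\eta.$$
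Every $v$ in the range of $T(\mu)$ solves $(\Delta+\mu)v=0$ outside $B(0,2)$. Test this equation with $\psi^2\bar v$, where $\psi$ vanishes on $B(0,R/2)$ and is one outside $B(0,R)$. For $\mu\in\gamma$ we get $|\mu|\|(1-\chi)v\|^2\leq CR^{-2}\|v\|^2$. By \eqref{contour},
$$\Tr(\chi e^{-\tau A_Y}\chi)=\frac{\vol(\Lambda\cap B(0,R))}{4\pi\tau}+\Tr(e^{-\tau A_Y}-e^{-\tau\Delta_\Lambda})+O(\sqrt\tau/R).$$
The areas of $D$ and $\Lambda\cap B(0,R)$ differ by $O(\delta^2R^2)$. The curve $Y$ is a torus with three planar ends or a sphere with two, so its total curvature is $-4\pi n$. Outside $D$ it consists of graphs of holomorphic functions of size $O(|\e|/|p|)$, whose total curvature is $O(|\e|)$. Hence $-\frac1{4\pi}\int_Du_Y=n/3+O(|\e|)$. Finally $\int_{Y\setminus D}|E_Y|\leq C\tau/R^2$ by \eqref{Gbound}.
\end{proof}

We can now compute the interaction of the necks. Here $I_0$ and $K_0$ are the modified Bessel functions.

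\begin{prop}\label{interaction}
Put $\mathcal I(\tau)=\frac12\sum_{j=1}^3e^{-d_j^2/2\tau}K_0(d_j^2/2\tau)$. If $|\e|^\eta\leq\tau\leq|\e|^{-\eta}$ then
$$J_\e(\tau)=\frac{\mathcal I(\tau)}{L^2}+O\Big(\frac{(1+|\log\tau|)^3e^{-c/\sqrt\tau}}{L^3}+|\e|^{\eta/2}\Big).$$
\end{prop}
\begin{proof}
Write $R_\mu=(\Delta_\Lambda+\mu)^{-1}$, $b=(b_i)$ and $\mathsf M(\mu)=\frac L2+2\pi\,bR_\mu b^*$. Solving the resolvent equation gives $T(\mu)=-2\pi R_\mu b^*\mathsf M^{-1}bR_\mu$. Therefore $\Tr T(\mu)=\frac{d}{d\mu}\log\det\mathsf M(\mu)$. On each line $R_\mu$ has kernel $\frac1{2\pi}K_0(\kappa|p-p'|)$ with $\kappa=\sqrt\mu$. Averaging over the circles we find, for the cubic,
$$\mathsf M_{ii}=\frac L2+\sum_{j\neq i}I_0(\kappa d_j\delta)K_0(\kappa d_j\delta),\qquad\mathsf M_{ik}=-I_0(\kappa d_j\delta)^2K_0(\kappa d_j).$$
For $N_{i,\e}$ the matrix is the single entry $\mathsf M_{ii}$. The constants $n/3$ of Prop.~\ref{reltrace} cancel in $J_\e$. The part of \eqref{contour} with $|\mu|>|\e|^{-2\eta}$ is $O(|\e|^\infty)$ in trace norm. Calling $\gamma'$ the rest of $\gamma$, we obtain
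$$J_\e(\tau)=\frac1{2\pi i}\int_{\gamma'}e^{\tau\mu}\Xi'(\mu)\,d\mu+O(|\e|^{\eta/2}),\qquad\Xi=\log\frac{\det\mathsf M}{\mathsf M_{11}\mathsf M_{22}\mathsf M_{33}}.$$
On $\gamma'$ we have $|\log|\mu||\leq L/24$ and $I_0(\kappa d_j\delta)=1+O(\delta)$. Since $K_0(s)=-\log s+O(1)$ near $0$, it follows that $\mathsf M_{ii}=L-\log\mu+O(1)$. Moreover $|K_0(\kappa d_j)|$ is at most $L/96+C$, and also at most $C(1+|\log|\mu||)e^{-c|\kappa|}$. So $\Xi$ is defined by the principal branch of the logarithm, and expanding the determinant gives
$$\Xi(\mu)=-\frac1{L^2}\sum_jK_0(\kappa d_j)^2+O\Big(\frac{(1+|\log|\mu||)^3e^{-c|\kappa|}}{L^3}\Big).$$
Now integrate by parts. The boundary terms are $O(|\e|^\infty)$. The remainder gives the stated error, because $|\mu|\geq1/\tau$ on $\gamma$. In the main term we may replace $\gamma'$ by $\gamma$. Macdonald's formula \cite[\S13.71]{Wa} reads
$$K_0(d\sqrt\mu)^2=\int_0^\infty e^{-\mu\tau}e^{-d^2/2\tau}K_0(d^2/2\tau)\frac{d\tau}{2\tau}.$$
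By Laplace inversion $\frac{\tau}{2\pi i}\int_\gamma e^{\tau\mu}\sum_jK_0(\kappa d_j)^2d\mu=\mathcal I(\tau)$, which completes the proof.
\end{proof}

\section{Main theorem}
In this section $\Delta$ is again either $\Delta^0$ or $\Delta^K$, and $t$ is small. We use the scales
$$w=t^{\frac1{2a}},\qquad\ell=w^{a-\frac34},\qquad z_1=w^{1+\frac1a},\qquad z_2=\ell^{\frac1a}=w^{1-\frac3{4a}}.$$
Thus $\sqrt t=w^a$ and $\ell^2/t=w^{-3/2}$. Tile the $z$-plane by squares of side $\ell$. Let $Z$ be the union of the squares that meet the annulus $z_1\leq|z|\leq z_2/2$. Put
$$A_0=(4\pi)^{-2}\vol(V),\qquad A_1=(4\pi)^{-2}\int_Vu_V .$$
The first step reduces the heat trace of $V$ to those of its slices.

\begin{teo}\label{slices}
We have
$$\Tr(e^{-t\Delta})=\frac{A_0}{t^2}+\frac{A_1}t+\frac1{4\pi t}\int_ZG\big(C_z,t|z|^{-2a}\big)\,dA(z)+O\big(t^{-1}w^{2+\frac1a}\big).$$
\end{teo}
\begin{proof}
We must estimate $\int_VE_V$. By Prop.~\ref{local} the complement of $W$ contributes $O(1)$. We divide $W$ according to the value of $z$.

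\emph{First step: $|z|\geq z_2/2$.} Here $r\geq c\ell z_2^{1/2}\geq\sqrt t$. By Prop.~\ref{local} and \eqref{dyadic}, the integral of $|E_V|$ is at most
$$C\int_{|z|\geq z_2/2}|z|^{-2a-1}dA\leq Cz_2\ell^{-2}=Ct^{-1}w^{\frac52-\frac3{4a}}.$$

\emph{Second step: $|z|\leq z_1$.} In the same way the part where $r\geq\sqrt t$ contributes $O(z_1^2/t)$. Since $z_1^a\leq\sqrt t$, the rest lies in $D_0=W\cap\{|z|\leq z_1,\,|p|\leq2\sqrt t\}$. Let $U=W\cap\{|z|<2z_1,\,|p|<\sqrt t\,|\log t|\}$. By Prop.~\ref{locality}, Prop.~\ref{bounds} and Prop.~\ref{weyl},
$$\Theta(V,D_0,t)\leq\Tr(e^{-t\Delta_U})+O(t^\infty)\leq Ct^{-1}z_1^2(\log t)^2.$$
By \eqref{dyadic} the terms $t^{-2}\vol(D_0)$ and $t^{-1}\int_{D_0}|u_V|$ obey the same bound. So the integral of $|E_V|$ over this region is $O(t^{-1}w^{2+1/a})$.

\emph{Third step: comparison with a product.} Let $Q\subset Z$ be a square of the tiling and let $z_0$ be any point of $Q$. Put $R=\ell/|z_0|^a$, so that $1\leq R\leq Cw^{-7/4}$. With $e_2=l_1l_2+l_1l_3+l_2l_3$, define a polynomial vector field $X$ of degree four on $\C^2$ by
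$$X(l_j)=l_j\big(\tfrac12-e_2-9P-\tfrac12l_j\big)+3P.$$
The three right hand sides add up to zero, so $X$ is well defined, and $X(P)=P(1-27P)$. Let $\phi_z(p)$ be the solution of
$$\frac{d\phi_z}{dz}=\frac{X(\phi_z)}{z(1-27z)},\qquad\phi_{z_0}(p)=p.$$
We have $R^3\ell/|z_0|\leq Cw^{a-8}\leq Cw^2$. Hence the solution exists for $|p|<10R$ and $|z-z_0|<10\ell$, and $|\phi_z(p)-p|\leq Cw^2R$. By uniqueness for the equation satisfied by $P\circ\phi_z$, we have $P(\phi_z(p))=z$ if and only if $P(p)=z_0$. Therefore
$$\Phi(p,z)=\big(z^a\phi_z(p/z_0^a),z\big),\qquad|p|<10\ell,\quad|z-z_0|<10\ell,$$
is a holomorphic embedding with $|\Phi-\mathrm{id}|\leq Cw^2\ell$, and $\Phi^{-1}(S)$ is the cylinder over $S_{z_0}$. Put $\sigma=z_2^2\geq w^2$. By the Cauchy estimates and Prop.~\ref{model}, the derivatives of order $k\leq2$ of $\Phi^*H-H_{\rm eucl}$ are $O(\sigma\ell^{-k})$ for $|p|,|z-z_0|<9\ell$. So on the cylinder $\Phi^*h$ differs from the product metric by a factor $1+O(\sigma)$. By Prop.~\ref{regular} the two functions $u$ differ by $O(\sigma r^{-2})$.

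We now close up the cylinder. Fix a Hermitian metric on $\CP^2$ that is Euclidean on $B(0,10)\subset\C^2$. Restrict it to the closure of $\ell^{-1}S_{z_0}$ and multiply it by $\ell^2$. The result is a closed curve $\Sigma$ of genus one that contains $S_{z_0}\cap B(0,10\ell)$ isometrically. The curves $\ell^{-1}S_{z_0}$ belong to the compact family $xy(v-x-y)=v^3z$, with $|v|\leq1$ and $|z|\leq\rho_0$. All singular points of these projective cubics lie in the closed unit ball. Hence $\Sigma$ is regular at scale $\ell$ outside $\Sigma_0=S_{z_0}\cap B(0,3\ell)$, and it has area $O(\ell^2)$.

The operator $\partial$ identifies the positive spectra of $\Delta^0$ and $\Delta^K$ on $\Sigma$, and both kernels have dimension one. So the two heat traces are equal. Comparing with the Fubini-Study metric by Prop.~\ref{key} and using Prop.~\ref{bounds}, we see that they are $O(\ell^2/t)$.

Let $\mathbb T$ be a flat square torus of side $20\ell$. Regard
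$$D=\Sigma_0\times Q,\qquad U=(S_{z_0}\cap B(0,8\ell))\times\{|z-z_0|<8\ell\}$$
as subsets of $\Sigma\times\mathbb T$. Then $\Tr(e^{-t\Delta_U/4})\leq C\ell^4t^{-2}$. Apply Prop.~\ref{locality} to $D\subset U$ in $\Sigma\times\mathbb T$ and to $\Phi(D)\subset\Phi(U)$ in $V$, with $d=\ell$. Then apply Prop.~\ref{metric} on $U$. Together with \eqref{dyadic} this gives
\begin{equation}\label{product}
\Big|\int_{\Phi(D)}E_V-\int_DE_{\Sigma\times\mathbb T}\Big|\leq C\sigma\big(\ell^4t^{-2}+\ell^2t^{-1}|\log t|\big)+O(t^\infty)\leq C\sigma\ell^4t^{-2}.
\end{equation}

\emph{Fourth step: summation.} Since $k_{\mathbb T}=(4\pi t)^{-1}+O(t^\infty)$, we have
$$\int_DE_{\Sigma\times\mathbb T}=\frac{\ell^2}{4\pi t}\int_{\Sigma_0}E_\Sigma+O(t^\infty).$$
By Prop.~\ref{local}, $\int_{\Sigma\setminus\Sigma_0}|E_\Sigma|\leq Ct/\ell^2$. The integral $\int_\Sigma E_\Sigma$ is the same for $\Delta^0$ and $\Delta^K$, because the heat traces agree and $\int_\Sigma\scal=0$. So up to $O(t/\ell^2)$ we may use $\Delta^0$ on $\Sigma_0$. Prop.~\ref{locality} and \eqref{Gbound} then give
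$$\int_{\Sigma_0}E_\Sigma=G(S_{z_0},t)+O(t/\ell^2)=G\big(C_{z_0},t|z_0|^{-2a}\big)+O(t/\ell^2).$$
Let $W_Q$ be the part of $W$ over $Q$. On $W_Q\setminus\Phi(D)$ we have $r\geq\ell$, so the integral of $|E_V|$ there is $O(1)$. With \eqref{product} we conclude that
$$\Big|\int_{W_Q}E_V-\frac{\ell^2}{4\pi t}G\big(C_{z_0},t|z_0|^{-2a}\big)\Big|\leq C(\sigma\ell^4t^{-2}+1).$$
The function $G(C_\e,\tau)$ is continuous, as one sees from the flow of $X$, Prop.~\ref{locality}, Prop.~\ref{metric} and \eqref{Gbound}. We average the last inequality over $z_0\in Q$ and sum over the $O(z_2^2/\ell^2)$ squares. The total error is $O\big(t^{-1}(w^{5/2-3/a}+w^{7/2-3/(2a)})\big)$. Since $a\geq10$, all the errors are $O(t^{-1}w^{2+1/a})$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{A}]
Put $\mathcal G(s)=\sum_iG(N_{i,1},s)$. By dilation invariance
$$G\big(C_z,t|z|^{-2a}\big)=\mathcal G\big(t|z|^{-2a-1}\big)+J_z\big(t|z|^{-2a}\big),$$
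and $|\mathcal G(s)|\leq C\log(1+s)$ by \eqref{Gbound}. The integral of the first term over $\C\setminus Z$ is $O(z_1^2|\log t|+tz_2^{1-2a})=O(w^{2+1/a})$. By scaling, its integral over $\C$ is exactly $4\pi B\,t^{2/(2a+1)}$, where
$$B=\frac1{4\pi}\int_\C\mathcal G\big(|z|^{-2a-1}\big)\,dA(z).$$

For the second term we use the variable $\tau=t|z|^{-2a}$. After averaging over the argument of $z$, the area element becomes $\frac\pi aw^2\tau^{-1/a}\,d\tau/\tau$. Put $L_0=\log(1/w)$. On $Z$ we have $w^2\leq|z|\leq w^{1/2}$ and $L=\log(1/|z|)=L_0+\frac1{2a}\log\tau$. Hence $L^{-2}=L_0^{-2}+O(L_0^{-3}|\log\tau|)$.

Several contributions are $O(w^{2+c})$ for some $c>0$. For the range $\tau<|z|^\eta$ this follows from Prop.~\ref{short}, since $1/a<1/5$. For the range $\tau>|z|^{-\eta}$ it follows from the bound $|J_z|\leq CL_0$, which holds on $Z$ by \eqref{Gbound}. In the remaining range Prop.~\ref{interaction} applies. Its error term $|z|^{\eta/2}$ also contributes $O(w^{2+c})$, because $\tau^{-1/a}\leq|z|^{-\eta/a}$ there. Finally $\mathcal I$ decays exponentially as $\tau\to0$ and is $O(\log\tau)$ as $\tau\to\infty$. Therefore
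$$\int_ZJ_z\big(t|z|^{-2a}\big)\,dA(z)=\frac{\pi w^2}{aL_0^2}\Big(\int_0^\infty\mathcal I(\tau)\tau^{-1/a}\frac{d\tau}\tau+O(L_0^{-1})\Big).$$
For $\theta>0$ we have $\int_0^\infty v^{\theta-1}e^{-v}K_0(v)\,dv=\sqrt\pi\,2^{-\theta}\Gamma(\theta)^2/\Gamma(\theta+\frac12)$, see \cite[6.621]{GR}. This gives
$$\int_0^\infty\mathcal I(\tau)\tau^{-1/a}\frac{d\tau}\tau=\frac{\sqrt\pi\,\Gamma(\frac1a)^2}{2\,\Gamma(\frac12+\frac1a)}\sum_jd_j^{-2/a}=\frac{\mathsf c}{a}.$$
Since $w^2=t^{1/a}$ and $L_0=|\log t|/2a$, Th.~\ref{slices} now yields \eqref{main}.
\end{proof}

\section{Applications}
We begin with the zeta functions of the surface \eqref{V}.

\begin{cor}\label{zeta}
Let $\zeta$ be the zeta function of $\Delta^0$ or $\Delta^K$ on $V$, and let $s_0=1-\frac1a$. Then $\zeta$ is meromorphic for $\operatorname{Re}s>s_0$. As $s$ decreases to $s_0$ along the real axis, $\zeta(s)$ stays bounded, while
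$$\zeta'(s)=\frac{\mathsf c}{\Gamma(s_0)}\log(s-s_0)+O(1).$$
Consequently $\zeta$ has no meromorphic continuation to a neighborhood of $s_0$, and the heat trace has no expansion \eqref{classical}.
\end{cor}
\begin{proof}
Insert \eqref{main} into $\Gamma(s)\zeta(s)=\int_0^\infty t^{s-1}(\Tr(e^{-t\Delta})-\dim\ker\Delta)\,dt$ and put $t=e^{-v}$. Up to a function that is meromorphic on $\C$ and regular at $s_0$, we get
$$\int_1^\infty e^{-(s-s_0)v}\big(\mathsf c\,v^{-2}+O(v^{-3})\big)\,dv.$$
This integral is holomorphic and bounded for $\operatorname{Re}s>s_0$. Its derivative is $\mathsf c\log(s-s_0)+O(1)$ as $s\downarrow s_0$. A meromorphic function that is bounded along a segment ending at $s_0$ is regular there, and then its derivative is bounded too. So no continuation exists. An expansion \eqref{classical} would provide one, by the same Mellin transform.
\end{proof}

\begin{proof}[Proof of Th.~\ref{B}]
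For $m=2$ this is Cor.~\ref{zeta}. For $m>2$ take $V\times\CP^{m-2}$ in its Segre embedding. It is normal and the induced metric is the product metric. Its heat trace is therefore \eqref{main} multiplied by $t^{2-m}(\beta_0+\beta_1t+O(t^2))$, with $\beta_0>0$. The proof of Cor.~\ref{zeta} applies with $s_0=m-1-\frac1a$.
\end{proof}

The same conclusion holds along the whole maximal Dolbeault complex of the canonical bundle. Let $\Delta_{\db,2,q,\abs}$ be its Laplacian in bidegree $(2,q)$.

\begin{cor}
For each $q=0,1,2$, the heat trace of $\Delta_{\db,2,q,\abs}$ on $V$ has no expansion \eqref{classical}, and its zeta function has no meromorphic continuation to a neighborhood of $1-\frac1a$.
\end{cor}
\begin{proof}
We have $2\Delta_{\db,2,0,\abs}=\Delta^K$. The Hodge star operator identifies $2\Delta_{\db,2,2,\abs}$ with $\Delta^0$, see the proof of \cite[Th.~5.3]{Be}. By the McKean-Singer formula \cite[Cor.~5.3]{Be}, the heat trace for $q=1$ is the sum of the other two plus a constant. So the heat trace of $2\Delta_{\db,2,q,\abs}$ has the form \eqref{main} with $\binom2q\mathsf c$ in place of $\mathsf c$, and we argue as in Cor.~\ref{zeta}.
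\end{proof}

\begin{rem}
The singularity of $\zeta$ lies to the right of $s=0$. Hence the determinants of these operators cannot be defined by meromorphic continuation to a half-plane containing $0$. We do not decide whether a complete expansion exists once negative powers of $\log t$ are allowed.
\end{rem}

\end{document}
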